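# A short proof of the cell probe lower bounds for bit streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online problems in which a fixed array of $n$ bits is compared with the latest $n$ bits of a stream after every arrival. Clifford, Jalsenius and Sach proved an amortised cell probe lower bound of $\Omega(\lg^2 n/(w\lg\lg n))$ for the $L_2$-rearrangement distance, where $w\in\Omega(\lg n)$ is the cell size. They obtained the same bound for convolution by assuming a conjecture on Toeplitz matrices.

We give one short, self-contained proof of both bounds that assumes no conjecture. Probes are counted in a tree of large degree, the hard array for convolution is built from the polynomial $1+x+x^3$, and the rearrangement bound follows by a four-bit substitution. The construction also proves the conjecture.

## 1 Introduction

We consider the cost of online computation on a stream of bits. An array $F\in\{0,1\}^n$ is known in advance. Whenever a bit arrives, some function of $F$ and the latest $n$ bits must be reported before the next bit is seen.

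Lower bounds in this setting come from the information transfer method of Pătraşcu and Demaine [8]. One shows that the outputs in one time interval reveal much about the inputs in an earlier one. Many memory cells must then be probed in both intervals. If the intervals have equal length $\ell$ and the inputs are bits, at most $\ell$ bits are revealed, which is too few when cells are large.

Clifford, Jalsenius and Sach [3] overcame this by making the earlier interval a logarithmic factor longer than the later one. Their proof has two laborious parts. The first avoids counting a probe twice by putting gaps between the intervals and then controlling the work done in the gaps. The second decodes the stream from the outputs by following individual symbols through an optimal rearrangement. We replace both parts by short arguments.

### Previous cell probe lower bounds

In the cell probe model [10], memory consists of cells of $w$ bits. Only reads and writes of cells, called probes, are charged, and nothing outside memory survives from one arrival to the next. As in [3, 8], an address fits in a cell and randomised algorithms always answer correctly.

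For symbols of $\delta$ bits, bounds of $\Omega(\delta\lg n/w)$ are known for online convolution and Hamming distance [6], and there is a variant for small cells [4]. These bounds are trivial when $\delta=1$ and $w\in\Omega(\lg n)$. The first non-trivial bound in that case is due to [3], whose conference version [5] uses the same lop-sided technique. We know of no other proof of it, and of no earlier proof of the Toeplitz conjecture.

### 1.1 Our results

**Lop-sided information transfer in a tree.** We keep two ideas from [3]. The intervals have unequal lengths, and each interval length has its own region of $F$, divided into logarithmically many pieces. We arrange the intervals in a tree of degree $\Theta(\lg n)$, so that no gaps are needed. Comparing a node of such a tree with its left siblings is the device that Pătraşcu and Demaine use for update–query trade-offs [8, Sections 5.1 and 5.5].

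**Online convolution.** Here the output is the inner product, over the integers, of $F$ and the latest $n$ bits. The following is Theorem 1 of [3] with its conjectural hypothesis removed.

**Theorem 1 (Online convolution).** *Let $w\in\Omega(\lg n)$. For every sufficiently large $n$ there is an explicit $F\in\{0,1\}^n$ such that every randomised algorithm for online convolution with $F$ has, on some stream of $n$ bits, expected amortised cost*
$$\Omega\!\left(\frac{\lg^2 n}{w\cdot\lg\lg n}\right).$$

The new ingredient is Lemma 4. It gives $0/1$ polynomials that behave like the powers of a number base, so that many inputs can be read off from one sum. Recovering the inputs one layer at a time is in the spirit of the coin weighing constructions of Lindström [7] and of Cantor and Mills [2].

**Online pattern matching with address errors.** The $L_2$-rearrangement distance [1] between two strings is the minimum of $\sum_j|j-\pi(j)|^2$ over the permutations $\pi$ that turn one into the other. It is $\infty$ if there is no such permutation. The following is Theorem 2 of [3].

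**Theorem 2 (Online $L_2$-rearrangement).** *Let $w\in\Omega(\lg n)$. For every sufficiently large $n$ there is an explicit $F\in\{0,1\}^n$ such that every randomised algorithm for online $L_2$-rearrangement distance with $F$ has, on some stream of at most $2n$ bits, expected amortised cost*
$$\Omega\!\left(\frac{\lg^2 n}{w\cdot\lg\lg n}\right).$$

The first $n$ bits of this stream only set up the window, so its initial contents are irrelevant.

## 2 Lop-sided information transfer

### 2.1 Notation for the online problems

We write $[n]=\{0,\dots,n-1\}$, and $[a,b)$ for the integers $s$ with $a\le s<b$. Logarithms are binary unless a base is shown, and $n$ is sufficiently large.

The window $S\in\{0,1\}^n$ holds the latest $n$ bits, with the newest in $S[n-1]$. Its initial contents are fixed but arbitrary. At arrival $t\in[n]$ the bit $U[t]$ enters the window and the algorithm outputs $A[t]$. Until Section 5 the problem is convolution, so $A[t]=\sum_iF[i]\,S[i]$.

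### 2.2 Hard distributions

We choose $U$ uniformly from $\{0,1\}^n$ and bound the expected number of probes of an arbitrary deterministic algorithm. The algorithm may know $F$ and the index of the current arrival, and it may start from any fixed memory contents.

This suffices, by the easy direction of Yao's principle [9]. Fixing the coins of a randomised algorithm gives such a deterministic algorithm. Averaging over the coins then shows that some $U$ has at least the same expected cost.

### 2.3 Two intervals in a tree

Set
$$k=\lfloor(\lg n)/5\rfloor,\qquad K=2k+1,\qquad \ell_i=4\cdot5^k\cdot K^i .$$
Let $m$ be the largest integer with $\ell_m\le n$, and let $L=\{\ell_0,\dots,\ell_{m-1}\}$. Since $\ell_0\le\sqrt n$ and $K\le\lg n$, we have $m\in\Omega(\lg n/\lg\lg n)$.

Let $N\ge n/2$ be the largest multiple of $\ell_m$ not exceeding $n$. For $0\le i\le m$, cut $[N]$ into consecutive *blocks* of length $\ell_i$. The blocks form a forest in which each block of length $\ell_{i+1}$ has $K$ children of length $\ell_i$.

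For $\ell\in L$, let $T_\ell$ be the set of starting points of the blocks of length $\ell$ that have at least $k$ siblings to their left. This holds for $k+1$ of every $2k+1$ siblings, so
$$|T_\ell|\ \ge\ \frac{N}{2\ell}\ \ge\ \frac{n}{4\ell}.\tag{1}$$

For $t\in T_\ell$, the *first interval* is $[t-k\ell,t)$ and the *second interval* is $[t,t+\ell)$. Both lie in the same block of length $K\ell$. We write $A_{\ell,t}$ for the outputs in the second interval and $\widetilde U_{\ell,t}$ for the bits of $U$ outside the first interval.

### 2.4 Information transfer

The *information transfer* $\mathcal I_{\ell,t}$ is the set of probes in the second interval for which the preceding probe of the same cell was in the first interval. Its size $I_{\ell,t}$ equals the number of cells probed in both intervals.

**Lemma 1.** *The sets $\mathcal I_{\ell,t}$, for $\ell\in L$ and $t\in T_\ell$, are pairwise disjoint.*

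*Proof.* Take a probe in $\mathcal I_{\ell,t}$ made at arrival $s'$, and let $s$ be the arrival of the preceding probe of its cell. Then $s$ and $s'$ lie in different blocks of length $\ell$ but in the same block of length $K\ell$. So $[t,t+\ell)$ is the largest block that contains $s'$ and not $s$. Hence the probe determines $\ell$ and $t$. ∎

## 3 Proving the lower bound

### 3.1 Upper bound on the entropy

The next lemma is the standard encoding argument of [8].

**Lemma 2.** *For all $\ell\in L$ and $t\in T_\ell$,*
$$H(A_{\ell,t}\mid\widetilde U_{\ell,t})\le 1+3w\cdot\mathbb E[I_{\ell,t}].$$

*Proof.* For each cell probed in both intervals, write a $1$, then its address, then its contents just before arrival $t$. End the list with a $0$. This code is prefix-free and has length at most $1+3w\,I_{\ell,t}$.

Given $\widetilde U_{\ell,t}$ and the list, run the algorithm up to the start of the first interval, overwrite the listed cells, and resume at arrival $t$. Every cell that the true run probes in the second interval is either listed or untouched during the first interval. In both cases it holds the correct value when we resume. The simulation therefore follows the true run through the second interval and produces $A_{\ell,t}$. The lemma follows because entropy is at most the expected length of a prefix-free code. ∎

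### 3.2 Lower bound on the entropy

**Lemma 3.** *There is an explicit $F\in\{0,1\}^n$ such that, for all $\ell\in L$ and $t\in T_\ell$,*
$$H(A_{\ell,t}\mid\widetilde U_{\ell,t})\ge k\ell/4 .$$

We prove this in Section 4.

### 3.3 A lower bound on the information transfer

*Proof of Theorem 1.* Lemmas 2 and 3 give
$$\mathbb E[I_{\ell,t}]\ \ge\ \frac{k\ell/4-1}{3w}\ \ge\ \frac{k\ell}{24w}.$$
By Lemma 1 and (1), the expected total number of probes is at least
$$\sum_{\ell\in L}\sum_{t\in T_\ell}\mathbb E[I_{\ell,t}]\ \ge\ \frac{nkm}{96w}\ \in\ \Omega\!\left(\frac{n\lg^2n}{w\cdot\lg\lg n}\right).\tag{2}$$
Now divide by $n$ and apply Section 2.2. ∎

## 4 The hard distribution for convolution

We identify $U$ with the polynomial $U(x)=\sum_sU[s]x^s$, and $F$ with $P(x)=\sum_dF[n-1-d]x^d$. Then $A[t]$ is the coefficient of $x^t$ in $P(x)U(x)$, plus a term from the initial window that does not depend on $U$.

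### 4.1 The array $F$

Let
$$g(x)=1+x+x^3,\qquad f_j(x)=g(x)\,g(x^5)\cdots g\big(x^{5^{j-1}}\big)\quad(j\ge1).$$
The exponents in $f_j$ are the numbers whose $j$ base-5 digits all lie in $\{0,1,3\}$, and each occurs once. So $f_j$ has $0/1$ coefficients and degree less than $5^j$.

We define $F$ by
$$P(x)=\sum_{\ell\in L}\ \sum_{j=1}^k x^{j\ell}f_j(x).$$
Since $\deg f_j<5^k<\ell/2$, the $k$ pieces belonging to one $\ell$ do not overlap, and their exponents lie in $[\ell,K\ell/2)$. These ranges are disjoint for different $\ell\in L$. Thus $P$ has $0/1$ coefficients and degree less than $n$.

### 4.2 Proving the entropy lower bound

Each $f_j$ divides the next, just as each power of a number base does. The following lemma says that the "digits" $z_j$ in a sum $\sum_j f_jz_j$ cannot cancel.

**Lemma 4.** *Let $z_1,\dots,z_k$ be polynomials with coefficients in $\{-1,0,1\}$ in which only even powers of $x$ occur. If $\sum_{j=1}^kf_jz_j=0$, then every $z_j$ is zero.*

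*Proof.* Suppose not. Take the least $j$ with $z_j\ne0$ and put $b=5^j$. Every $f_i$ with $i>j$ is divisible by $f_j(x)g(x^b)$, so dividing the equation by $f_j$ gives
$$z_j(x)=g(x^b)\,q(x)$$
for some polynomial $q$.

Let $e$ be the least exponent in $z_j$. Delete from $z_j$ and $q$ all terms whose exponent is not congruent to $e$ modulo $b$. The identity survives, because multiplication by $g(x^b)$ preserves exponents modulo $b$. The remaining exponents of $z_j$ are even and $b$ is odd, so they are all congruent to $e$ modulo $2b$. Hence $g(x^b)$ divides a polynomial
$$x^e\big(\pm1+c_1x^{2b}+c_2x^{4b}+\cdots\big),\qquad c_i\in\{-1,0,1\}.$$

Since $g(-0.7)<0<g(0)$, the polynomial $g$ has a real root $\theta$ with $0<\theta^2<1/2$. Substituting the real $b$-th root of $\theta$ for $x$ gives
$$1=\Big|\sum_{i\ge1}c_i\theta^{2i}\Big|\le\frac{\theta^2}{1-\theta^2}<1,$$
a contradiction. ∎

*Proof of Lemma 3.* Consider the following $k\ell/4$ arrivals, all in the first interval:
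$$X=\{\,t-i\ell+2r\ :\ 1\le i\le k,\ \ 0\le r<\ell/4\,\}.$$
We show that once the bits of $U$ outside $X$ are fixed, $A_{\ell,t}$ determines the bits in $X$. The entropy of $A_{\ell,t}$ given the bits outside $X$ is then $|X|=k\ell/4$. Conditioning only on $\widetilde U_{\ell,t}$ cannot make it smaller, so this proves the lemma.

Suppose that $U$ and $U'$ agree outside $X$ and give the same outputs in the second interval. Their difference has the form
$$D(x)=\sum_{i=1}^kx^{t-i\ell}z_i(x),$$
where the $z_i$ are as in Lemma 4 and have degree less than $\ell/2$. Equality of the outputs means that $PD$ has no term with exponent in $[t,t+\ell)$.

Separating the lengths smaller and larger than $\ell$, we write
$$P(x)=Q(x)+\sum_{j=1}^kx^{j\ell}f_j(x)+x^{K\ell}R(x),\qquad\deg Q<\ell/2 .$$
The exponents in $PD$ are as follows.

- Those of $Q\cdot D$ are less than $t$.
- Those of $x^{K\ell}R\cdot D$ are at least $t+(K-k)\ell\ge t+\ell$.
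- Those of $x^{j\ell}f_j\cdot x^{t-i\ell}z_i$ lie in $[\,t+(j-i)\ell,\ t+(j-i+1)\ell\,)$.

The part of $PD$ with exponents in $[t,t+\ell)$ is therefore exactly $x^t\sum_{j=1}^kf_jz_j$. This part is zero, so Lemma 4 gives $D=0$. ∎

### 4.3 The Toeplitz conjecture

We do not need Conjecture 1 of [3], but the same argument proves it.

**Corollary 1.** *There is a constant $\gamma>0$ such that, for every $h\ge2$, some $0/1$ Toeplitz matrix $M$ with $h$ rows and $t=\lfloor h\lg h\rfloor$ columns satisfies $H(Mv)\ge\gamma h\lg h$ for uniform $v\in\{0,1\}^t$.*

*Proof.* For large $h$, put $\ell=4\lfloor h/4\rfloor$, $k=\lfloor\log_5(\ell/4)\rfloor$ and $P=\sum_{j=1}^kx^{j\ell}f_j$. Then $t\ge k\ell$. Let $M[a,s]$ be the coefficient of $x^{t+a-s}$ in $P$, for $a\in[h]$ and $s\in[t]$. The vector $Mv$ lists the coefficients of $x^t,\dots,x^{t+h-1}$ in $P(x)v(x)$. The proof of Lemma 3, with $Q=R=0$, gives $H(Mv)\ge k\ell/4\in\Omega(h\lg h)$.

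For the finitely many remaining $h$, take the all-ones matrix and decrease $\gamma$ if necessary. ∎

## 5 The hard distribution for $L_2$-rearrangement

We reduce convolution to rearrangement. The three four-bit words below also appear in the construction of [3].

### 5.1 The array $F'$

Let the required pattern length be $n'=4n+r$ with $r\in[4]$, and let $\rho$ consist of the last $r$ bits of $1010$. Define two substitutions:
$$p(0)=1001,\quad p(1)=1010,\qquad\qquad c(0)=1010,\quad c(1)=0101 .$$
For the array $F$ of Section 4 and any $S\in\{0,1\}^n$, let
$$F'=\rho\;p(F[0])\cdots p(F[n-1]),\qquad S'=\rho\;c(S[0])\cdots c(S[n-1]).$$

**Lemma 5.** *The $L_2$-rearrangement distance between $F'$ and $S'$ is*
$$2\sum_i(1-F[i])+4\sum_iF[i]\,S[i].$$

*Proof.* A permutation that turns one string into the other must move every position where they differ. Its cost is therefore at least their Hamming distance. After $\rho$, both strings consist of aligned pairs, each $01$ or $10$. Swapping the two bits of every pair where the strings differ attains this cost, so the two distances are equal.

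Finally, $p(0)$ differs from each of $c(0)$ and $c(1)$ in two positions, while $p(1)$ differs from them in zero and four positions respectively. Summing over $i$ gives the formula. ∎

### 5.2 The proof of Theorem 2

Take an algorithm for $L_2$-rearrangement with pattern $F'$, and fix its coins. Feed it the $n'$ bits $\rho\,(1010)^n$, followed by $c(U[0]),\dots,c(U[n-1])$ for uniform $U$. This is at most $2n'$ bits in all.

Let $S$ be the window of the convolution problem on input $U$, initially all zero. After each word $c(U[t])$, the algorithm's window is exactly $S'$. Indeed, its last $4n$ bits encode $S$, and the $r$ bits before them are the end of one of the initial copies of $1010$. By Lemma 5, the output at this moment determines $A[t]$.

Treat the memory after the first $n'$ bits as the initial memory, and each later group of four arrivals as a single arrival. This gives a deterministic algorithm for convolution with $F$ that makes no extra probes. By (2), its expected number of probes is $\Omega(n\lg^2n/(w\lg\lg n))$. Averaging over the coins as in Section 2.2, and dividing by the at most $2n'\in O(n)$ arrivals, proves Theorem 2 for pattern length $n'$. ∎
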